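\documentclass[12pt,amsmath,amssymb,nofootinbib]{revtex4}
\numberwithin{equation}{section}
\begin{document}

\title{Radiative neutrino mass with gauged $U(1)_{B-2L_{\ell_2}-L_{\ell_1}}$ symmetry beyond two-zero textures: an exact sum rule and hierarchical solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known neutrino predictions of the radiative seesaw model with gauged $U(1)_{B-2L_{\ell_2}-L_{\ell_1}}$ symmetry come from approximations of the loop function, and cosmology now disfavors most of them. We derive predictions from the full one-loop formula. For singlet scalars of charges $1$ and $2$, the product $(m_\nu)_{\ell_2\ell_0}(m_\nu^{-1})_{\ell_2\ell_0}$ is real and lies between $0$ and $1$ for every dark-sector spectrum. For charges $2$ and $3$ and $\ell_2=\mu$, the two-zero texture requires $\sum m_i>0.19$ eV and $\delta\simeq\pm\pi/2$. We prove that the full formula reproduces all normal-ordering mixing angles and mass splittings in their $3\sigma$ ranges, with $\delta=\pi$ and any lightest mass from $0$ to $30$ meV. The mass sum therefore reaches the oscillation minimum of $0.059$ eV. Conversely, $m_1\to0$ forces $\delta\to\pi$ and $m_{\beta\beta}\simeq1.4$ meV. The minimal radiative $U(1)_{L_\mu-L_\tau}$ model reaches the same minimum.
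\end{abstract}
\maketitle

\section{Introduction}

In the radiative seesaw of Ma~\cite{Ma}, neutrino masses come from a loop of particles that also supply a dark matter (DM) candidate. A flavor dependent gauge symmetry makes the mechanism predictive, because it forces the Yukawa couplings to be diagonal and puts zeros in the singlet fermion mass matrix $M_N$.

Such zeros are usually translated into two zeros of the neutrino mass matrix $m_\nu$~\cite{textures}, or of its inverse as in the canonical seesaw~\cite{minors}. For the radiative seesaw this was done with $U(1)_{L_\mu-L_\tau}$ in refs.~\cite{BOY,Han2}. Nomura and Okada~\cite{NO} did it with $U(1)_{B-2L_{\ell_2}-L_{\ell_1}}$, and a variant was built in ref.~\cite{HW}. For their representative texture $B_1$, Nomura and Okada found $\delta\simeq\pm\pi/2$ and a lightest mass of at least about $30$ meV.

These predictions are now in difficulty. A recent survey~\cite{KMNO} finds $\sum m_i>0.19$ eV for $B_1$ and $\sum m_i>0.16$ eV for $B_2$. The $L_\mu-L_\tau$ texture $C$ needs inverted hierarchy and $\sum m_i>0.17$ eV. Only $A_1$ and $A_2$ survive the CMB+BAO limits used there. In $\Lambda$CDM, DESI obtains $\sum m_i<0.064$ eV or slightly less, depending on the data set~\cite{DESI}. The closest earlier work on evading such bounds is by Ibe, Miyamoto and Shirai~\cite{IMS}. They showed that one-loop logarithms break the two zero minors of the tree-level $L_\mu-L_\tau$ seesaw and relax its lower bound on $\sum m_i$.

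Here we analyze the model of ref.~\cite{NO} without expanding the loop function. For one choice of singlet scalars we find a sum rule valid for all mediator masses. For the other choice, which contains $B_1$ and $B_2$, the lower bound on the lightest neutrino mass disappears entirely. We also determine exactly which rank-two mass matrices with nonzero off-diagonal entries can occur, and this fixes the CP phases at small $m_1$. All results are analytic and of one-loop order.

Section~II describes the model and gives the mass matrix in closed form. Section~III derives the predictions and discusses phenomenology. Section~IV concludes.

\section{Model: particle properties and mass matrices}

Let $(\ell_2,\ell_1,\ell_0)$ be a permutation of $(e,\mu,\tau)$. The leptons of flavor $\ell_n$ and a singlet fermion $N_{R_{\ell_n}}$ have charge $-n$ under the new $U(1)$, and quarks have charge $1/3$. The Higgs doublet and an inert doublet $\eta$ are uncharged. The fields $N_R$ and $\eta$ are odd under a $Z_2$. The $U(1)$ is broken by singlets $\varphi_n$ of charge $n$, either $\{\varphi_1,\varphi_2\}$ or $\{\varphi_2,\varphi_3\}$~\cite{NO}.

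{\it Yukawa interactions}:
The charged lepton masses are diagonal, and so are the couplings $f_\ell\bar L_{L_\ell}\tilde\eta N_{R_\ell}$. We write $F={\rm diag}(f_e,f_\mu,f_\tau)$, with nonzero complex entries. The neutral components of $\eta$ have masses $m_R\ne m_I$.

{\it Neutral fermion masses}:
Put $M=M_N^*=V^T{\rm diag}(D_1,D_2,D_3)V$, with $V$ unitary and $0\le D_1\le D_2\le D_3$, and let $x_i=D_i^2$. For $\{\varphi_1,\varphi_2\}$ the symmetry imposes
\begin{equation}
M_{\ell_2\ell_2}=M_{\ell_2\ell_1}=0 . \label{texA}
\end{equation}
For $\{\varphi_2,\varphi_3\}$ it imposes $M_{\ell_2\ell_2}=M_{\ell_1\ell_0}=0$. In this case we order the flavors as $(\alpha,\beta,\gamma)$ with $\beta=\ell_2$, and rephase so that
\begin{equation}
M=\begin{pmatrix}p&a&0\\ a&0&b\\ 0&b&q\end{pmatrix},\qquad a,b\ge0,\qquad \Delta\equiv-\det M=pb^2+qa^2 . \label{texB}
\end{equation}
Either of $\ell_1,\ell_0$ may be called $\alpha$. As in ref.~\cite{NO}, the nonzero entries of $M$ are free parameters. Section~\ref{vac} explains what this requires of the scalar potential.

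{\it Active neutrino masses}:
Up to an overall sign, which we absorb in $F$, the one-loop result is~\cite{Ma,NO}
\begin{align}
m_\nu&=FKF,\qquad K=M\,g(M^\dagger M)=V^T{\rm diag}(h_i)V,\qquad h_i=D_i\,g(x_i),\\
g(x)&=\frac1{32\pi^2}\left|\frac{m_R^2}{m_R^2-x}\ln\frac{m_R^2}{x}-\frac{m_I^2}{m_I^2-x}\ln\frac{m_I^2}{x}\right| .
\end{align}
Using $\int_0^\infty dt/[(t+m^2)(t+x)]=\ln(m^2/x)/(m^2-x)$, we have
\begin{equation}
g(x)=\int_0^\infty\frac{w(t)\,dt}{t+x},\qquad
w(t)=\frac{|m_R^2-m_I^2|}{32\pi^2}\,\frac{t}{(t+m_R^2)(t+m_I^2)} .
\end{equation}
Thus $g$ is positive and strictly decreasing, while $xg(x)$ is strictly increasing. In particular,
\begin{equation}
D_ih_j\le D_jh_i,\qquad D_ih_i\le D_jh_j\qquad(i<j). \label{mono}
\end{equation}

The type-II form of ref.~\cite{NO} treats $g$ as constant, and its canonical form treats $xg$ as constant. For $m_R\simeq m_I\simeq m_0$,
\begin{equation}
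g\propto\frac{1-r+r\ln r}{(1-r)^2},\qquad r=x/m_0^2 . \label{gsmall}
\end{equation}
At $D=m_0$ this gives $d\ln h/d\ln D=1/3$, whereas the two forms need $+1$ and $-1$. Neither form describes nondegenerate fermions near $m_0$.

To treat all spectra, define
\begin{equation}
P(t)=\prod_i(t+x_i),\qquad I_n=\int_0^\infty\frac{t^nw(t)}{P(t)}\,dt\qquad(n=0,1,2).
\end{equation}
The $I_n$ are positive. They are finite and continuous in $M$ wherever $D_2>0$, by dominated convergence. Since $1/(t+x_i)=(t+x_j)(t+x_k)/P(t)$,
\begin{equation}
K=I_2M+I_1\left[{\rm tr}(M^\dagger M)\,M-MM^\dagger M\right]+I_0\,(\det M)({\rm adj}\,M)^* . \label{closed}
\end{equation}
For the matrix (\ref{texB}) the entries are
\begin{align}
K_{\alpha\alpha}&=p\,[I_2+I_1(|q|^2+2b^2)]+I_0b^2\Delta,\nonumber\\
K_{\gamma\gamma}&=q\,[I_2+I_1(|p|^2+2a^2)]+I_0a^2\Delta,\nonumber\\
K_{\beta\beta}&=-I_1(a^2p^*+b^2q^*)-I_0\,p^*q^*\Delta,\nonumber\\
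K_{\alpha\gamma}&=-ab\,[I_1(p+q)+I_0\Delta],\nonumber\\
K_{\alpha\beta}&=a\,[I_2+I_1(|q|^2+a^2+b^2)+I_0\,q^*\Delta],\nonumber\\
K_{\beta\gamma}&=b\,[I_2+I_1(|p|^2+a^2+b^2)+I_0\,p^*\Delta]. \label{entries}
\end{align}

{\it Eliminating the Yukawa couplings}:
For a symmetric matrix $m$ with nonzero off-diagonal entries, define
\begin{equation}
z_i=\frac{m_{ii}\,m_{jk}}{m_{ij}\,m_{ik}},\qquad\{i,j,k\}=\{e,\mu,\tau\}.
\end{equation}
Ratios of this kind are known as renormalization group invariants~\cite{CK}. Two such matrices $m$ and $K$ satisfy $m=FKF$ for some diagonal $F$ if and only if their $z_i$ agree. Necessity is immediate. For sufficiency, take
\begin{equation}
f_e^2=\frac{m_{e\mu}m_{e\tau}K_{\mu\tau}}{m_{\mu\tau}K_{e\mu}K_{e\tau}},\qquad
f_\mu=\frac{m_{e\mu}}{f_eK_{e\mu}},\qquad f_\tau=\frac{m_{e\tau}}{f_eK_{e\tau}} . \label{yuk}
\end{equation}
This matches the off-diagonal entries, and the $z_i$ then match the diagonal ones.

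{\it Dependence on the fermion mass scale}:
For $M$ of rank two, let
\begin{equation}
\xi=D_2D_3\,I_1/I_2 .
\end{equation}

{\bf Lemma.} {\it Replace $M$ by $\lambda M$ at fixed $m_{R,I}$. As $\lambda$ runs from $0$ to $\infty$, $\xi$ increases strictly and continuously from $0$ to $\infty$.}

{\it Proof.} Let $D_i$ and $x_i$ refer to $\lambda=1$, and substitute $t=\lambda^2u$. Then $\xi=D_2D_3/\langle u\rangle$, where the mean is taken with the weight
\begin{equation}
\frac{w(\lambda^2u)}{(u+x_2)(u+x_3)}\propto\frac{u}{(u+m_R^2/\lambda^2)(u+m_I^2/\lambda^2)(u+x_2)(u+x_3)} .
\end{equation}
The function $d\ln w/d\ln t$ is strictly decreasing. For $\lambda'>\lambda$ the ratio $w(\lambda'^2u)/w(\lambda^2u)$ therefore decreases in $u$, so $\langle u\rangle$ strictly decreases with $\lambda$. As $\lambda\to\infty$, the integral of the right-hand side diverges logarithmically and its first moment stays finite, so $\langle u\rangle\to0$. As $\lambda\to0$, the two are of order $\lambda^4|\ln\lambda|$ and $\lambda^2$, so $\langle u\rangle\to\infty$. $\square$

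\section{Analysis and phenomenology of the model}

We write $m_\nu=U{\rm diag}(m_1,m_2,m_3)U^T$, with the Majorana phases included in $U$. Results 1--4 below are statements about matrices and do not assume a mass ordering. For their applications we take the normal hierarchy (NH) and the ranges
\begin{gather}
0.28\le s_{12}^2\le0.33,\qquad0.40\le s_{23}^2\le0.60,\qquad0.020\le s_{13}^2\le0.025,\nonumber\\
72\le\Delta m^2_{21}/{\rm meV}^2\le77,\qquad2450\le\Delta m^2_{31}/{\rm meV}^2\le2600. \label{box}
\end{gather}
These contain the $3\sigma$ ranges of NuFIT 7.0 (variant ATM-IC23), which gives $\delta=(207^{+24}_{-38})^\circ$~\cite{NuFIT}. They are invariant under $\mu\leftrightarrow\tau$, which acts as $s_{23}\leftrightarrow c_{23}$ and $\delta\to\delta+\pi$. They imply
\begin{gather}
0.448\le s_{12}c_{12}\le0.471,\qquad0.632\le s_{23},c_{23}\le0.775,\qquad s_{23}c_{23}\ge0.489,\nonumber\\
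0.141\le s_{13}\le0.159,\qquad c_{13}\ge0.987,\qquad m_2\ge8.48\ {\rm meV},\qquad m_3\ge49.4\ {\rm meV}.
\end{gather}

\subsection{Neutrino mass matrix for $\{\varphi_1,\varphi_2\}$}\label{secA}

{\bf Result 1.} {\it Suppose that $M$ obeys (\ref{texA}), and that the neutrino masses are distinct and $U$ has no zero entry, as observed. Then, for all fermion and scalar masses,}
\begin{equation}
\Phi\equiv(m_\nu)_{\ell_2\ell_0}\,(m_\nu^{-1})_{\ell_2\ell_0}\quad\text{\it is real, and}\quad0<\Phi<1 . \label{sumrule}
\end{equation}

{\it Proof.} Let $e_\ell$ be the flavor unit vectors and $c=M_{\ell_2\ell_0}$. We have $\det M=-c^2M_{\ell_1\ell_1}$. If this vanished, $M$ would have a null vector with no $\ell_0$ component. So would $m_\nu$, and $U$ would have a zero. Hence $M$ and $m_\nu$ are invertible.

Equation~(\ref{texA}) says that $Me_{\ell_2}=c\,e_{\ell_0}$. For a function $\phi$, write
\begin{equation}
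\langle\phi\rangle=e_{\ell_2}^\dagger\,\phi(M^\dagger M)\,e_{\ell_2}=\sum_i\omega_i\phi(x_i),\qquad\omega_i=|V_{i\ell_2}|^2 .
\end{equation}
Then $|c|^2=\langle x\rangle$, and
\begin{equation}
K_{\ell_0\ell_2}=\frac{(Me_{\ell_2})^\dagger Ke_{\ell_2}}{c^*}=\frac{\langle xg\rangle}{c^*},\qquad
(K^{-1})_{\ell_2\ell_0}=e_{\ell_2}^\dagger\,g(M^\dagger M)^{-1}M^{-1}e_{\ell_0}=\frac{\langle1/g\rangle}{c}.
\end{equation}
The Yukawa couplings cancel in $\Phi$, so $\Phi=\langle xg\rangle\langle1/g\rangle/\langle x\rangle>0$. With $g_i=g(x_i)$, Chebyshev's identity gives
\begin{equation}
1-\Phi=\frac1{\langle x\rangle}\sum_{i<j}\omega_i\omega_j\,(x_ig_i-x_jg_j)\left(\frac1{g_i}-\frac1{g_j}\right).
\end{equation}
Both $xg$ and $1/g$ increase strictly, so every term is nonnegative. The sum vanishes only if $e_{\ell_2}$ is an eigenvector of $M^\dagger M$. That requires $M_{\ell_0\ell_1}=0$, which would leave $\ell_1$ unmixed. $\square$

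The two-zero texture and the two-zero minor both lie at the endpoint $\Phi=1$. Away from it, the Majorana phases still obey the exact relation
\begin{equation}
\sum_{i<j}\frac{m_j^2-m_i^2}{m_im_j}\,{\rm Im}\left(U_{\ell_2i}U_{\ell_0i}U^*_{\ell_2j}U^*_{\ell_0j}\right)=0 .
\end{equation}

The inequality $|\Phi|<1$ bounds the lightest mass. With $t_i=|U_{\ell_2i}U_{\ell_0i}|\le1/2$, it gives
\begin{equation}
\frac{t_1}{m_1}<\frac1{m_3t_3-m_2t_2-m_1t_1}+\frac{t_2}{m_2}+\frac{t_3}{m_3} \label{m1bound}
\end{equation}
whenever the first denominator on the right is positive. Note that $m_2\le8.84$ meV for $m_1\le1$ meV.

For $\{\ell_2,\ell_0\}=\{\mu,\tau\}$ we have $t_3=s_{23}c_{23}c_{13}^2\ge0.476$ and $t_2\le(1-|U_{e2}|^2)/2\le0.364$. Unitarity gives $t_1\ge t_3-t_2\ge0.112$. If $m_1\le1$ meV, the right side of (\ref{m1bound}) is below $0.105$ meV$^{-1}$, a contradiction.

For $\{e,\mu\}$ we have
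\begin{gather}
t_3=s_{13}c_{13}s_{23}\ge0.0879,\qquad t_2\le s_{12}c_{12}c_{23}+s_{12}^2s_{13}s_{23}\le0.406,\nonumber\\
t_1\ge c_{13}(s_{12}c_{12}c_{23}-c_{12}^2s_{13}s_{23})\ge0.19,
\end{gather}
and the same bounds hold for $\{e,\tau\}$. If $m_1\le0.1$ meV, the right side is below $1.5$ meV$^{-1}$, again a contradiction. For every dark-sector spectrum we thus obtain the conservative bounds
\begin{equation}
m_1>1\ {\rm meV}\quad(\ell_1=e),\qquad m_1>0.1\ {\rm meV}\quad(\ell_1=\mu,\tau).
\end{equation}

\subsection{Neutrino mass matrix for $\{\varphi_2,\varphi_3\}$}\label{secB}

The relevant condition is now
\begin{equation}
z_\alpha,\ z_\beta,\ z_\gamma\ \text{real},\qquad z_\alpha<0<z_\beta<1 , \label{cond}
\end{equation}
where $\beta=\ell_2$ and $\alpha$ is one of the other two flavors.

{\bf Result 2.} {\it Fix any $m_R\ne m_I$. Every symmetric matrix with nonzero off-diagonal entries that satisfies (\ref{cond}) is exactly the one-loop neutrino mass matrix for some $F$ and some real $M$ of the form (\ref{texB}). There is such a solution for every sufficiently small $b>0$.}

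{\it Proof.} Take $p,a>0$ and $q=b^2Q$ with $Q$ real. Let $\Psi_b(p,a,Q)$ be the triple $(z_\alpha,z_\beta,z_\gamma)$ of $K$. Dividing row and column $\gamma$ by $b$ does not change this triple. By (\ref{entries}) the rescaled matrix is continuous down to $b=0$, where
\begin{align}
K_{\alpha\alpha}&=I_2p,& K_{\alpha\beta}&=a(I_2+I_1a^2),\nonumber\\
K_{\beta\beta}&=-I_1a^2p,& K_{\alpha\gamma}/b&=-I_1ap,\nonumber\\
K_{\gamma\gamma}/b^2&=Q\,[I_2+I_1(p^2+2a^2)+I_0a^4]+I_0a^2p,& K_{\beta\gamma}/b&=I_2+I_1(p^2+a^2).
\end{align}
At $b=0$ the matrix $M$ has rank two and $D_2D_3=a^2$. The $I_n$ do not depend on $Q$, and $\xi=a^2I_1/I_2$. Setting $y=(p^2/a^2)\,\xi/(1+\xi)$, we find
\begin{equation}
z_\alpha=-\frac{1+y}{\xi},\qquad z_\beta=\frac{\xi y}{(1+\xi)(1+y)} .
\end{equation}
For $z_\alpha<0<z_\beta<1$ these equations have the unique positive solution
\begin{equation}
y=\frac{z_\beta(1-z_\alpha)}{1-z_\beta},\qquad\xi=-\frac{1+y}{z_\alpha},\qquad\frac{p^2}{a^2}=\frac{y(1+\xi)}{\xi}. \label{invert}
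\end{equation}
By the Lemma, exactly one common scale of $p$ and $a$ produces this $\xi$. Next, $z_\gamma$ is an affine function of $Q$ with nonzero slope, so it fixes $Q$. Hence $\Psi_0$ is a continuous bijection onto the region (\ref{cond}).

Choose a small closed ball around the preimage of the target triple. A continuous injective map from a ball in $\mathbb R^3$ to $\mathbb R^3$ has Brouwer degree $\pm1$ at the image of the center. Since $\Psi_b\to\Psi_0$ uniformly on the ball, $\Psi_b$ has the same degree for small $b$. It therefore takes the target value. Equation~(\ref{yuk}) then gives $F$. $\square$

For rank two, the condition is also necessary.

{\bf Result 3.} {\it Let $m$ have rank two and nonzero off-diagonal entries. Suppose that $m$ is a neutrino mass matrix of the $\{\varphi_2,\varphi_3\}$ model, or a limit of such matrices along which the ratios $|f_\ell/f_{\ell'}|$ stay bounded. Then $m$ satisfies (\ref{cond}).}

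The ratios are automatically bounded if $m_{R,I}$ are fixed and the couplings are perturbative. Indeed, $h_i\le\int_0^\infty w\,dt/(2\sqrt t)$ bounds $K$, so $f_\ell f_{\ell'}K_{\ell\ell'}\to m_{\ell\ell'}\ne0$ keeps each $f_\ell$ away from zero.

{\it Proof.} Normalize $M$ to $D_3=1$ and $F$ to $|f_e|=1$, absorbing the latter factor in $K$. Along a subsequence, $F$, $V$, $D_i$ and $h_i$ converge, with $F$ invertible. We work with the limits. They satisfy (\ref{mono}), the matrix $M^\dagger K$ is Hermitian, and $K=F^{-1}mF^{-1}$ has rank two and nonzero off-diagonal entries.

Suppose $D_2=0$. Then $M$ has rank one, and by (\ref{texB}) its only nonzero entry is $p$ or $q$. Hermiticity of $M^\dagger K$ then gives $K_{\alpha\gamma}=0$, which is excluded. So $D_2>0$.

By (\ref{mono}), $h_2$ and $h_3$ can only vanish together. Since $K$ has rank two, $h_2,h_3>0$ and $h_1=0$. Then $D_1h_3\le D_3h_1$ gives $D_1=0$. If $D_2=D_3$, then $h_2=h_3$ and $K\propto M$, again giving $K_{\alpha\gamma}=0$. So $D_2<D_3$, and we can define numbers $I_1,I_2$ by
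\begin{equation}
h_2/D_2=I_2+I_1x_3,\qquad h_3/D_3=I_2+I_1x_2 .
\end{equation}
They are nonnegative by (\ref{mono}). With these numbers, $K$ is given by (\ref{entries}) with $\Delta=0$.

Now $K_{\alpha\gamma}\ne0$ requires $I_1,a,b>0$ and $p+q\ne0$. From $\Delta=0$ we get $p=ka^2$ and $q=-kb^2$, with $k\ne0$ and $a\ne b$. Label $\alpha,\gamma$ so that $a>b$. Rephase $\alpha$ and $\gamma$ by a common phase, and $\beta$ by the opposite phase, to make $k>0$. Then $K$ is real, $K_{\alpha\alpha}>0$, and
\begin{align}
K_{\beta\beta}&=-I_1k(a^4-b^4)<0,&K_{\alpha\gamma}&=-I_1kab(a^2-b^2)<0,\nonumber\\
K_{\alpha\beta}&\ge I_1a(a^2+b^2),&K_{\beta\gamma}&\ge I_1bk^2a^4 .
\end{align}
Hence $z_\alpha<0$ and $0<z_\beta\le(a^2-b^2)^2/a^4<1$. $\square$

{\it Solutions for the measured parameters}:
Take $\delta=\pi$, and give $\nu_1$ and $\nu_2$ the CP parity opposite to that of $\nu_3$. This amounts to a real mixing matrix and eigenvalues $(-m_1,-m_2,m_3)$. Define
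\begin{gather}
\bar m_1=m_1c_{12}^2+m_2s_{12}^2,\qquad\bar m_2=m_1s_{12}^2+m_2c_{12}^2,\nonumber\\
\bar m_3=m_3c_{13}^2-\bar m_1s_{13}^2,\qquad\epsilon=(m_2-m_1)s_{12}c_{12}.
\end{gather}
In the standard parametrization the entries of $m_\nu$ are
\begin{align}
m_{ee}&=m_3s_{13}^2-\bar m_1c_{13}^2,\nonumber\\
m_{e\mu}&=-c_{13}[(\bar m_1+m_3)s_{13}s_{23}+\epsilon c_{23}],\nonumber\\
m_{e\tau}&=-c_{13}[(\bar m_1+m_3)s_{13}c_{23}-\epsilon s_{23}],\nonumber\\
m_{\mu\mu}&=\bar m_3s_{23}^2-\bar m_2c_{23}^2-\epsilon s_{13}\sin2\theta_{23},\nonumber\\
m_{\tau\tau}&=\bar m_3c_{23}^2-\bar m_2s_{23}^2+\epsilon s_{13}\sin2\theta_{23},\nonumber\\
m_{\mu\tau}&=(\bar m_3+\bar m_2)s_{23}c_{23}-\epsilon s_{13}\cos2\theta_{23}. \label{data}
\end{align}
Let $0\le m_1\le30$ meV. In the ranges (\ref{box}) we have $0.16\le m_2/m_3\le0.55$. In units of $m_3$ it follows that $\bar m_1\ge0.044$, $\bar m_2\le0.55$, $\bar m_3\ge0.96$ and $0<\epsilon\le0.084$. In the same units,
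\begin{align}
m_{ee}&\le0.025-0.044\times0.975<0,\nonumber\\
-m_{e\tau}/c_{13}&\ge0.141\times0.632-0.084\times0.775>0,\nonumber\\
m_{\mu\mu},\,m_{\tau\tau}&\ge0.96\times0.4-0.55\times0.6-0.014>0,\nonumber\\
m_{\mu\tau}&\ge0.96\times0.489-0.014>0, \label{signs}
\end{align}
and clearly $m_{e\mu}<0$. So $z_e<0<z_\mu$. We also have the identities
\begin{equation}
s_{23}m_{\mu\tau}-c_{23}m_{\mu\mu}=\bar m_2c_{23}+\epsilon s_{13}s_{23},\qquad
c_{23}|m_{e\mu}|-s_{23}|m_{e\tau}|=\epsilon c_{13}.
\end{equation}
Both right-hand sides are positive. Thus $m_{\mu\mu}/m_{\mu\tau}<\tan\theta_{23}$ and $m_{e\tau}/m_{e\mu}<\cot\theta_{23}$, which gives $z_\mu<1$. Result 2 now applies with $(\alpha,\beta,\gamma)=(e,\mu,\tau)$.

{\bf Corollary 1.} {\it For $(\ell_2,\ell_1)=(\mu,\tau)$ or $(\mu,e)$, the model reproduces every point of (\ref{box}) with $\delta=\pi$ and any $0\le m_1\le30$ meV. By $\mu\leftrightarrow\tau$, the same holds for $\ell_2=\tau$ with $\delta=0$.}

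The first two assignments are those analyzed in ref.~\cite{NO}. Their mass sum can therefore take any value from $0.059$ eV to about $0.12$ eV, with $\delta$ inside its present $1\sigma$ range.

{\bf Corollary 2.} {\it Let $m_1\to0$, with oscillation parameters in (\ref{box}) and bounded Yukawa ratios. Then $\delta\to\pi$ if $\ell_2=\mu$, and $\delta\to0$ if $\ell_2=\tau$. The limit is impossible if $\ell_2=e$. In both allowed cases}
\begin{equation}
m_{\beta\beta}\to\sqrt{\Delta m_{21}^2}\,s_{12}^2c_{13}^2-\sqrt{\Delta m_{31}^2}\,s_{13}^2 . \label{mbb}
\end{equation}

{\it Proof.} Any limit point of $m_\nu$ has rank two. Its off-diagonal entries are nonzero, since the bounds in Sec.~\ref{secA} give $m_3t_3>m_2t_2$ for each flavor pair. By Result 3 it is real up to rephasing. So $\delta\in\{0,\pi\}$, and the eigenvalues can be taken as $(0,\pm m_2,m_3)$. The plus sign is excluded by $m_{\alpha\alpha}m_{\beta\beta}/m_{\alpha\beta}^2=z_\alpha z_\beta<0$. This proves (\ref{mbb}).

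For $\delta=\pi$ the matrix is (\ref{data}), with $z_e<0<z_\mu<1$. The vanishing of its determinant reads $z_ez_\mu z_\tau-z_e-z_\mu-z_\tau+2=0$, so
\begin{equation}
z_\tau-1=\frac{(1-z_e)(1-z_\mu)}{1-z_ez_\mu}>0 .
\end{equation}
Only $z_\mu$ lies in $(0,1)$, so (\ref{cond}) forces $\ell_2=\mu$. Likewise $\delta=0$ forces $\ell_2=\tau$. $\square$

Table~\ref{tab} shows where the solutions lie. Its entries follow from (\ref{data}) and (\ref{invert}). The overall scale follows from $g(x_2)/g(x_3)=(a^2+\xi x_3)/(a^2+\xi x_2)$ with (\ref{gsmall}). The two heavier fermions are within a factor of a few of the inert scalar mass, where both texture approximations fail.

\begin{table}[h]
\begin{tabular}{|c|c|c||c|c||c|c|c|c|}\hline\hline
$m_1$&$\sum m_i$&$m_{\beta\beta}$&$z_e$&$z_\mu$&$\xi$&$p^2/a^2$&$D_2/m_0$&$D_3/m_0$\\\hline
$0$&$58.8$&$1.4$&$-1.65$&$0.255$&$1.16$&$1.69$&$1.4$&$4.6$\\
$3$&$62.4$&$3.6$&$-3.38$&$0.354$&$1.01$&$4.78$&$0.86$&$5.7$\\\hline
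\end{tabular}
\caption{Two solutions for $\ell_2=\mu$, at leading order in $b/a$ and with $m_R\simeq m_I\simeq m_0$. Neutrino masses are in meV. The inputs are $\delta=\pi$ and the best-fit values~\cite{NuFIT} $s_{12}^2=0.3039$, $s_{23}^2=0.480$, $s_{13}^2=0.0224$, $\Delta m_{21}^2=74.51$ meV$^2$ and $\Delta m^2_{31}=2514$ meV$^2$.}
\label{tab}
\end{table}

\subsection{Scalar potential}\label{vac}

The matrix (\ref{texB}) has one physical phase, $\arg(pq^*)$, which shifts with $\arg(\varphi_2^3\varphi_3^{*2})$. No renormalizable potential of $\varphi_2$ and $\varphi_3$ alone depends on this phase. Without a further term it is a pseudo-Goldstone mode, as in ref.~\cite{Hill}, and is fixed by the one-loop potential~\cite{CW}
\begin{equation}
V_1=-\frac1{16\pi^2}\int dt\;t\ln P(t).
\end{equation}
The phase-dependent part of $V_1$ is finite. Explicitly,
\begin{align}
P(t)={}&t^3+(|p|^2+|q|^2+2a^2+2b^2)\,t^2\nonumber\\
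&+[(a^2+b^2)^2+|pq|^2+2a^2|q|^2+2b^2|p|^2]\,t+|\Delta|^2 .
\end{align}
Only $|\Delta|^2$ depends on the phase, so the minimum is at $pq^*>0$. By (\ref{entries}), CP is then conserved and $K_{\beta\beta}<0<K_{\alpha\alpha},K_{\gamma\gamma}$. This vacuum contains neither the CP-violating solutions of ref.~\cite{NO} nor those of Corollary 1.

Both analyses therefore need a term that fixes the phase and dominates $V_1$. The operator $\varphi_2^3\varphi_3^{*2}/\Lambda$ does so, and its complex coefficient can select any value. It is generated by a heavy singlet $\varphi_6$ with the renormalizable couplings $\varphi_6^*\varphi_3^2$ and $\varphi_6^*\varphi_2^3$. No $N_RN_R$ bilinear has charge $\pm6$, so this singlet leaves (\ref{texB}) unchanged. For $\{\varphi_1,\varphi_2\}$, the term $\varphi_2\varphi_1^{*2}$ of ref.~\cite{NO} already fixes the phase.

\subsection{Application to $U(1)_{L_\mu-L_\tau}$}

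The minimal radiative $L_\mu-L_\tau$ model has a single singlet scalar, so no extra term is needed. It has $m_\nu=FKF$ with the same $g$, and $M_{\mu\mu}=M_{\tau\tau}=0$. In the texture approximation, only the inverted hierarchy was found to be viable~\cite{BOY,Han2,KMNO}.

{\bf Result 4.} {\it Let $m$ be real, symmetric and of rank two, with a null vector $u$ that has no zero entry. If $m_{ee}m_{\mu\mu}<0$ and $m_{ee}m_{\tau\tau}<0$, this model reproduces $m$ exactly, for any $m_R\neq m_I$.}

{\it Proof.} Take $a,b,c>0$ with $a^2+b^2+c^2=1$, and set
\begin{equation}
M=\lambda\hat M,\qquad\hat M=\begin{pmatrix}d&a&b\\a&0&c\\b&c&0\end{pmatrix},\qquad d=\frac{2ab}{c}.
\end{equation}
The matrix $\hat M$ has the unit null vector $n=(c,-b,-a)^T$. Its other two eigenvalues have sum $d$ and product $-1$. Equation~(\ref{closed}) becomes
\begin{equation}
K\propto\hat K=\hat M-\theta d\,(1-nn^T),\qquad\theta=\frac{\xi}{1+\xi}.
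\end{equation}
By the Lemma, $\lambda$ can be chosen to give any $\theta\in(0,1)$. The matrix $W_{ij}=\hat K_{ij}n_in_j/(abc)$ has zero row sums, and
\begin{equation}
W_{e\mu}=2\theta b^2-1,\qquad W_{e\tau}=2\theta a^2-1,\qquad W_{\mu\tau}=1+2\theta a^2b^2/c^2 .
\end{equation}

The matrix $v_{ij}=m_{ij}u_iu_j$ also has zero row sums. An overall sign can be absorbed in $F$, so assume $m_{ee}>0$. The signs of the diagonal entries then give
\begin{equation}
v_{e\mu}+v_{e\tau}<0,\qquad v_{\mu\tau}>v_0\equiv\max(-v_{e\mu},-v_{e\tau})>0 .
\end{equation}
Put $X=1+\kappa v_{e\mu}$, $Y=1+\kappa v_{e\tau}$ and $Z=XY/(\kappa v_{\mu\tau}-1)$. For $\kappa$ slightly below $1/v_0$, all three are positive. As $\kappa\to1/v_0$, we have $Z\to0$, and $X+Y$ tends to a number below $2$. So we can choose $\kappa$ with $\theta\equiv(X+Y+Z)/2<1$, and set $(b^2,a^2,c^2)=(X,Y,Z)/(2\theta)$.

Then $W=\kappa v$ off the diagonal, and the row sums give equality on the diagonal. Hence $m=FKF$ with $f_i\propto n_i/u_i$. $\square$

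By (\ref{signs}), the hypothesis holds throughout (\ref{box}) for $m_1=0$ and $\delta=\pi$, and by symmetry for $\delta=0$. This model therefore also admits NH with $\sum m_i\simeq0.059$ eV. A small change of $d$ makes $m_1$ and $D_1$ positive, while changing the oscillation parameters arbitrarily little.

\subsection{Lepton flavor violation, collider physics and dark matter}

We return to the solutions of Corollary 1. They exist for any inert mass splitting, and the splitting sets the size of $F$. For $m_0=1$ TeV and $|m_R^2-m_I^2|=(100\ {\rm GeV})^2$, the first row of Table~\ref{tab} has $h_{2,3}\sim10^{-2}$ GeV. This gives $|f_\mu|^2\sim10^{-9}$, with $f_e$ smaller and $f_\tau$ larger by a factor of order $a/b$. The rates of $\ell\to\ell'\gamma$ scale as $|f_\ell f_{\ell'}|^2$ and are negligible for such couplings.

The $Z'$ couplings are those of ref.~\cite{NO}. Its branching ratios into charged pairs of $\ell_2,\ell_1,\ell_0$ are in the proportion $4:1:0$. For a nearly massless $\nu_1$, Corollary 2 ties this pattern to oscillations: dominant dimuon decays imply $\delta\simeq\pi$, and dominant ditau decays imply $\delta\simeq0$.

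For small $b$, the lightest $Z_2$-odd particle is the fermion of mass $D_1=|\Delta|/(D_2D_3)=O(b^2)$. It is massive exactly when $m_1>0$, and it is then the DM candidate. We have not computed its relic density, which also depends on singlet scalar couplings that do not enter $m_\nu$.

\section{Conclusions}

We have derived predictions of the radiative $U(1)_{B-2L_{\ell_2}-L_{\ell_1}}$ model that use no approximation of the loop function. With $\{\varphi_1,\varphi_2\}$, the sum rule (\ref{sumrule}) holds for every dark-sector spectrum. It relates the Majorana phases and bounds $m_1$ from below.

With $\{\varphi_2,\varphi_3\}$ and a free phase in $M_N$, the large mass sum and nearly maximal CP violation found earlier are properties of the texture approximation. The same charge assignments reach $\sum m_i=0.059$ eV. In that limit they predict $\delta=\pi$ for $\ell_2=\mu$, $\delta=0$ for $\ell_2=\tau$, and $m_{\beta\beta}\simeq1.4$ meV. The minimal radiative $L_\mu-L_\tau$ model reaches the same mass sum.

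Condition (\ref{cond}) is necessary and sufficient at rank two, but only sufficient at rank three. The full allowed range of $\delta$ at a given $m_1>0$ remains to be determined.

\end{document}
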